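\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\def\ov#1{\overline{#1}}
\def\ti#1{\widetilde{#1}}
\def\lr#1{\langle{#1}\rangle}
\def\lra{\longrightarrow}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\Si{\Sigma}
\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\ev{\mathrm{ev}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{Nm}}
\def\Spec{\mathrm{Spec}\,}
\def\Msm{\ov M^{\,\mathrm{sm}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Quadratic Counts of Space Curves of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

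\begin{abstract}
We attach a square class to an elliptic curve of degree $d$ through $2d$ points of $\P^3$. We prove that the resulting count, a quadratic form over any field of characteristic not two, depends only on the fields of definition of the points. In characteristic zero we obtain a weaker invariance in every genus up to twelve. The proofs show that the singularities of the stable map moduli lie over a set of configurations of codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

One of the main reasons to study the singularities of the moduli $\ov M_g(\P^n,d)$ of stable maps is to count curves. Over a field that is not algebraically closed, the number of curves through given points varies with the points, so the curves have to be counted with weights. Welschinger found signs that make the count of real rational curves invariant, on surfaces~\cite{W1} and on threefolds~\cite{W2}. Levine~\cite{Le} and Kass, Levine, Solomon, and Wickelgren~\cite{KLSW} replaced the signs on del Pezzo surfaces by quadratic forms over a general field. These constructions rest on the good behavior of the moduli in genus zero.

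In positive genus, the count of plane curves with Welschinger's signs is not invariant~\cite{IKS}. Quadratic counts of plane curves have been computed for tropical configurations~\cite{JP}. For $\P^3$ over $\R$, Georgieva and Zinger~\cite{GZ} constructed invariants by symplectic methods, in all genera for pairs of conjugate points and in genus one for arbitrary real configurations. Niu and Zinger~\cite{NZ} related the former to signed counts of curves. We know of no invariant quadratic count of curves of positive genus through points over a general field.

An algebraic construction has to deal with the singularities of the moduli. In genus one these were resolved by Vakil and Zinger~\cite{VZ} and by Hu and Li~\cite{HL}. The resolution was made modular by Ranganathan, Santos-Parker, and Wise~\cite{RSW} and, through twisted fields, by Hu and Niu~\cite{HN}. Our starting point is that the strata of its main component on which the elliptic core is contracted are invisible, in codimension one, to the evaluation at $2d$ points of $\P^3$. This property can also be proved in a range of higher genera, without a resolution.

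Let $k$ be a field of characteristic not $2$, and let $A$ be an \'etale $k$-algebra of degree $2d$. A \textsf{configuration of type $A$} is a $k$-point of the Weil restriction $P_A=\mathrm{Res}_{A/k}\P^3$. A general one is a subscheme $\Si\cong\Spec A$ of $\P^3$. For $g=1$, and for $g\le 12$ in characteristic zero, the smooth connected curves of genus $g$ and degree $d$ through $\Si$ form a finite \'etale $k$-scheme. Its closed points are denoted by $C$ and their residue fields by $k(C)$. In genus one we define the weight
$$
\mu(C,\Si)=\Delta(C)\cdot\det\big(H^0(N_C)\lra H^0(N_C|_\Si)\big)\ \in\ k(C)^*/k(C)^{*2}.
$$
Here $\Delta(C)$ is the discriminant of the Jacobian, $N_C$ is the normal bundle, and the determinant is taken in volume forms that are canonical up to squares.

Our main result is the invariance of the count with these weights.

\begin{thm}\label{Thm:Main}
Let $g=1$. The class
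$$
N_{1,d}(A)=\sum_{C\supset\Si}\Tr_{k(C)/k}\lr{\mu(C,\Si)}
$$
in the Grothendieck--Witt ring of $k$ is the same for all general configurations $\Si$ of type $A$.
\end{thm}

In higher genus the weight is defined only up to norms from $A\otimes k(C)$, and the statement changes accordingly. Let $W(\cdot)$ denote the Witt ring.

\begin{thm}\label{Thm:Higher}
Let $\mathrm{char}\,k=0$ and $2\le g\le 12$. For every $\varphi$ in the kernel of $W(k)\to W(A)$, the class
$$
N^\varphi_{g,d}(A)=\varphi\cdot\sum_{C\supset\Si}\Tr_{k(C)/k}\lr{\mu(C,\Si)}\ \in\ W(k)
$$
is well defined and is the same for all general configurations $\Si$ of type $A$.
\end{thm}

For example, if $A$ contains $k(\sqrt a)$ we may take $\varphi=\lr{1,-a}$. For $k=\R$ and $A=\C^d$, the theorem gives an invariant signed count of real algebraic curves.

We define the weights in \S\ref{Sec:Weights}. The singularities of the moduli are bounded in Proposition~\ref{Prp:Codim}, and the word ``general'' is made precise in \S\ref{Subsec:Canonical}. The canonical bundle of the evaluation morphism is computed in Proposition~\ref{Prp:Canonical}. Both theorems are deduced in \S\ref{Subsec:Invariance}. The passage from a square root of the canonical bundle to an invariant follows the method of~\cite{Le,KLSW}.

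The genus one construction is carried out over $\Z$. This yields a formula valid over all fields at once, proved in \S\ref{Sec:Real}. Let $q_A$ be the trace form of $A$.

\begin{crl}\label{Crl:Main}
There are $a_0,\dots,a_d\in\Z$ and $b_0,\dots,b_d\in\{0,1\}$, depending only on $d$, such that for all $k$ and $A$,
$$
N_{1,d}(A)=\sum_{i=0}^d\big(a_i+b_i(\lr 2-\lr 1)\big)\cdot\Lambda^iq_A\qquad\text{in }W(k).
$$
The $a_i$ are determined by the $d+1$ signed counts of real curves. The class $N_{1,d}(A)$ is hyperbolic if $d$ is odd, and $N_{1,4}(A)=\lr{\pm1}$.
\end{crl}

These results do not resolve the stable map moduli in arbitrary genus, which is the aim of the program in~\cite{HN}. Our argument also stops at genus twelve, and we do not compute the coefficients above for even $d\ge6$. Abstract resolutions in positive characteristic have recently been announced; see~\cite{PS} and Remark~2 there. They are not used here.

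\textbf{Convention.} Throughout, $d\ge4$, $n=2d$, and $L$ is the pullback of $\cO_{\P^3}(1)$ to the curve at hand. The isomorphisms of determinant lines induced by exact sequences~\cite{KM} involve signs depending only on $g$ and $d$. We fix them once and for all. Another choice multiplies all the weights by the same sign.

\section{Pointwise descriptions}\label{Sec:Weights}

In \S\ref{Subsec:Lines} we identify two determinant lines associated with a space curve. They are used in \S\ref{Subsec:Weights} to define its weight.

\subsection{Determinant lines}\label{Subsec:Lines}

Let $C\subset\P^3$ be a smooth, geometrically connected curve of genus $g\ge1$ and degree $d$ over a field $F$. Let $\Si\subset C$ be an \'etale divisor of degree $n$. Write $N=N_C$ and assume that $H^1(N)=0$, so that $h^0(N)=4d$. Set
$$
\la=\det H^0(\om_C),\qquad \Psi=\Nm_{\Si/F}(\om_C|_\Si).
$$
Serre duality gives $\det R\Gamma(\cO_C)\cong\la$. Together with Mumford's isomorphism~\cite{Mu}, it also gives
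\begin{equation}\label{Eqn:Mumford}
\det R\Gamma(T_C)\cong\det R\Gamma(\om_C^{2})\cong\la^{13}.
\end{equation}
If $g=1$, the middle term is $\la^2\otimes\la^{-1}=\la$. In this case the last isomorphism is taken to be multiplication by the discriminant $\Delta\in\la^{12}$.

The Euler sequence and the normal bundle sequence now give
\begin{equation}\label{Eqn:Source}
\det H^0(N)\cong\big(\det R\Gamma(L)\big)^4\otimes\la^{-14}.
\end{equation}
They also give $\det N\cong L^4\otimes\om_C$, and hence
\begin{equation}\label{Eqn:Target}
\det H^0(N|_\Si)\cong\big(\det H^0(\cO_\Si)\big)^2\otimes\Nm_{\Si/F}(L|_\Si)^4\otimes\Psi.
\end{equation}
Let $\rho:H^0(N)\to H^0(N|_\Si)$ be the restriction. Then
\begin{equation}\label{Eqn:Theta}
\begin{gathered}
\det\rho\in\Theta_0^2\otimes\Psi,\qquad\text{where}\\
\Theta_0=\det H^0(\cO_\Si)\otimes\Nm_{\Si/F}(L|_\Si)^2\otimes\big(\det R\Gamma(L)\big)^{-2}\otimes\la^7.
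\end{gathered}
\end{equation}
These identifications make sense in families and use no ordering of $\Si$.

\subsection{Weights}\label{Subsec:Weights}

\begin{dfn}\label{Dfn:Weight}
Suppose that $\rho$ is bijective. Choose generators $\theta$ of $\Theta_0$ and $\eta$ of $\om_C|_\Si$. If $g=1$, require $\eta$ to be the restriction of a global differential. The \textsf{weight} $\mu(C,\Si)\in F^*$ is defined by
$$
\det\rho=\mu(C,\Si)\cdot\theta^2\otimes\Nm(\eta).
$$
\end{dfn}

In genus one, the factor $\Delta(C)$ in the formula of \S\ref{Sec:Intro} comes from~(\ref{Eqn:Mumford}).

\begin{lmm}\label{Lm:Choices}
If $g=1$, the form $\lr{\mu(C,\Si)}$ is independent of the choices. For any $g$, the same holds for $\varphi\cdot\lr{\mu(C,\Si)}\in W(F)$, provided that $\varphi$ becomes hyperbolic over every point of $\Si$.
\end{lmm}

\begin{proof}
A change of $\theta$ multiplies $\mu$ by a square. If $g=1$, then $\eta$ is unique up to $c\in F^*$, and $\Nm(c)=c^{2d}$ is a square.

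In general, a change of $\eta$ multiplies $\mu$ by a product of norms from the residue fields $E$ of $\Si$. Scharlau's norm principle~\cite[Ch.~VII, \S4]{Lam} states that the norm of a similarity factor of $\varphi_E$ is a similarity factor of $\varphi$. Every element of $E^*$ is a similarity factor of the hyperbolic form $\varphi_E$.
\end{proof}

\begin{lmm}\label{Lm:GL}
Let $\gamma\in\mathrm{GL}_4(F)$, and transport $\theta$ and $\eta$ by $\gamma$. Then, up to squares,
$$\mu(\gamma C,\gamma\Si)=(\det\gamma)^{d+g-1}\mu(C,\Si).$$
\end{lmm}

\begin{proof}
The only non-equivariant step in \S\ref{Subsec:Lines} is the trivialization of $\det F^4$. It is used $\chi(L)=d+1-g$ times in~(\ref{Eqn:Source}) and $2d$ times in~(\ref{Eqn:Target}).
\end{proof}

\section{The structure of the evaluation morphism}\label{Sec:Evaluation}

We work over $\Z$ if $g=1$ and over $\Q$ if $2\le g\le12$. Let
$$\Msm\subset\ov M_{g,n}(\P^3,d)$$
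be the closure of the locus of maps with smooth domains. The evaluation morphism
$$
\ev:\Msm\lra P=(\P^3)^n
$$
is proper and $S_n$-equivariant, and $P$ has relative dimension $6d$.

\subsection{Good maps}\label{Subsec:Good}

We call a stable map $f:C\to\P^3$ \textsf{good} if
\begin{itemize}
\item it contracts no component and is birational onto its image;
\item it is unobstructed;
\item every component of degree $e$ carries exactly $2e$ marked points.
\end{itemize}
Together these conditions define an open substack. A good map has no automorphisms, and its domain is a stable pointed curve.

\begin{prp}\label{Prp:Codim}
The maps in $\Msm$ that are not good have image of codimension at least two in every geometric fiber of $P$.
\end{prp}

A \textsf{ghost} of $f$ is a maximal connected contracted subcurve. Let $C^s$ be the union of the non-contracted components, with the attaching points of each ghost identified to a single seminormal point. Then $f$ factors through a finite morphism $f^s:C^s\to\P^3$, and
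$$
p_a(C^s)=g-\sum_{Z\text{ ghost}}p_a(Z).
$$
In genus one, the next lemma is the linear dependence of tangent vectors that appears in~\cite{VZ,HL}. Symplectic versions in higher genus are in~\cite{DW,ES}.

\begin{lmm}\label{Lm:Ghost}
If $f\in\Msm$ has a ghost of positive genus, then $f^s$ is ramified at the image of some ghost.
\end{lmm}

\begin{proof}
Choose a smoothing $\mathcal C\to\P^3_R$ over a discrete valuation ring with algebraically closed residue field. The surface $\mathcal C$ is normal, hence so is its Stein factorization $\ov{\mathcal C}$. The special fiber $\ov C$ of the latter is generically reduced and has no embedded points, so it is reduced. It has arithmetic genus $g$.

The morphism $C^s\to\ov C$ is bijective, and is an isomorphism away from the images of the ghosts. If $f^s$ were unramified at those images, $C^s\to\ov C$ would be a closed immersion, hence an isomorphism. This contradicts $p_a(C^s)<g$.
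\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prp:Codim} for $g=1$]
We work over an algebraically closed field and discard subsets of $P$ of codimension at least two. We may assume that the $n$ points are distinct.

Integral space curves of degree $e$ and geometric genus at most one form families of dimension at most $4e$. The $m$-tuples of points on such curves therefore have codimension at least $2(m-2e)$ in $(\P^3)^m$. So we may assume that each component of $f(C)$ of degree $e$ contains at most $2e$ of the points. Since there are $2d$ points, $f(C)$ has degree $d$, each component contains exactly $2e$ points, and no point lies on two components. In particular, $f^s$ is birational onto its image.

Suppose that $f$ has a ghost of genus one. Then $C^s$ is a tree of smooth rational curves. We claim that the possible images form families of dimension at most $4d-2$, so that this case can be discarded.

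Tuples of rational curves of total degree $d$ depend on $4d$ parameters. A point of $C^s$ with $r\ge2$ branches imposes $2r-3$ conditions. These conditions are independent, because $C^s$ is a tree and $\P^3$ is homogeneous. We may thus assume that $C^s$ is smooth or has a single node. By Lemma~\ref{Lm:Ghost}, either a component is not immersed, or the two branches at the node are tangent. The first condition has codimension two, since the differential vanishes at a given point in codimension three. The second defines a proper closed subset of each of the irreducible $(4d-1)$-dimensional families of incident pairs. This proves the claim.

In the remaining case the minimal subcurve of genus one has positive degree. Hence $H^1(L)=0$ and $H^1(f^*T_{\P^3})=0$. Near $f$, the moduli then has dimension $6d$ and is smooth over the stack of prestable pointed curves. So maps with two or more nodes can be discarded. A contracted rational component with only one node carries two marked points with the same image, which we have excluded. Thus $f$ is good.
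\end{proof}

\subsection{Higher genus}\label{Subsec:Higher}

The dimension estimates above fail in higher genus. We replace them by a study of conormal differentials. The bound on $g$ enters through the following observation.

\begin{lmm}\label{Lm:Twelve}
Let $C'$ be a connected reduced curve with $p_a(C')\le12$ that maps finitely and birationally onto a space curve of degree $e$. Then $p_a(C')\le 2e-2$.
\end{lmm}

\begin{proof}
This is clear if $e\ge7$. If $e\le6$, a general projection to the plane gives $p_a(C')\le\binom{e-1}2\le 2e-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prp:Codim} for $2\le g\le12$]
We work over $\C$. Let $S\to\Msm$ be an irreducible family such that $\ev(S)$ has codimension at most one. We must show that its general member $f$ is good.

Let $\nu:Y=\bigsqcup Y_j\to\P^3$ be the normalization of $f(C)$. Lift the images of the marked points to points $y_1,\dots,y_n$ of $Y$. Those images are distinct, since a coincidence has codimension three. Let $e_j$ be the degree of $Y_j$, $h_j$ its genus, and $m_j$ the number of the $y_i$ on it.

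After shrinking $S$ and passing to a finite cover, we may assume that $S$ is smooth. We may also assume that $Y$, the $y_i$, and the nodes and the components of $C$ vary in families. Put
$$
N=\mathrm{coker}(T_Y\to\nu^*T_{\P^3}),\qquad V=\mathrm{im}\big(T_fS\to H^0(Y,N)\big).
$$
The dual $N^\vee$ is a subbundle of rank two of $\nu^*\Omega_{\P^3}$. By generic smoothness, the differential of $\ev|_S$ has corank at most one. Hence so does
\begin{equation}\label{Eqn:Corank}
V\lra\bigoplus_{i=1}^n\big(N^\vee|_{y_i}\big)^*.
\end{equation}

Let $\phi$ be a rational section of $\om_Y\otimes N^\vee$. Let $m(\phi)$ be the number of the $y_i$ on the components where $\phi\neq0$. On those components $\phi$ spans a line subbundle of $N^\vee$. Restricting~(\ref{Eqn:Corank}) to its fibers gives a map $V\to\C^{m(\phi)}$ of corank at most one. This map factors through the space $\lr{\phi,V}$ of rational differentials. Therefore
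\begin{equation}\label{Eqn:Key}
\dim\lr{\phi,V}\ge m(\phi)-1.
\end{equation}

\textbf{Step 1} (the components). Suppose that $H^1(N|_{Y_j})\ne0$. Serre duality gives a nonzero regular $\phi$ supported on $Y_j$. By~(\ref{Eqn:Key}) and Lemma~\ref{Lm:Twelve},
$$m_j\le h_j+1<2e_j.$$
If instead $H^1(N|_{Y_j})=0$, then $h^0(N|_{Y_j})=4e_j$. In that case~(\ref{Eqn:Corank}) gives $2m_j-1\le4e_j$, so $m_j\le2e_j$.

Since $\sum m_j=2d$ and $\sum e_j\le d$, we conclude that
$$
m_j=2e_j,\qquad\sum e_j=d,\qquad h^0(N)=4d,\qquad\dim V\ge4d-1.
$$
Thus $f^s$ is birational onto its image, and $Y$ is the normalization of $C^s$. The argument applies to any choice of the lifts. From now on we take $y_i$ over the image in $C^s$ of the $i$-th marked point.

\textbf{Step 2} (the singular points). Let $c$ be a singular point of $C^s$, with preimages $a_1,\dots,a_r\in Y$. Set
$$
R_c=\Big\{(\al_1,\dots,\al_r):\ \al_l\in T^*_{f^s(c)}\P^3,\ \ \al_l\circ d\nu(a_l)=0,\ \ \sum_l\al_l=0\Big\},
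$$
and let $R=\bigoplus_cR_c$. An element of $R_c$ defines the functional $v\mapsto\sum_l\al_l(v(a_l))$ on $H^0(N)$. This functional vanishes on $V$, because the branches continue to meet along $S$. We claim:

\smallskip
\noindent$(*)$\quad\emph{If $\phi$ is regular apart from simple poles over the singular points of $C^s$, and its residues form an element of $R$, then $\phi=0$.}
\smallskip

Otherwise, restrict $\phi$ to a connected component $C'\subset C^s$ of its support, of degree $e$. For $v\in V$, the residues of $\lr{\phi,v}$ add up to zero at each singular point. As $C'$ is seminormal, this means that $\lr{\phi,V}\subset H^0(\om_{C'})$. Then~(\ref{Eqn:Key}) gives $p_a(C')\ge2e-1$, contrary to Lemma~\ref{Lm:Twelve}.

We also use Serre duality in the following form. Suppose that a functional on a finite length quotient $N/N'$ vanishes on $H^0(N)$. Then it equals $v\mapsto\sum\mathrm{Res}\lr{\phi,v}$ for some $\phi\in\mathrm{Hom}(N',\om_Y)$.

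By $(*)$, it follows that $R$ injects into $(H^0(N)/V)^*$, so $\dim R\le1$. Now $\dim R_c\ge2r-3$. If $r=2$, then $\dim R_c\ge2$ unless the two differentials span a plane. Hence $C^s$ has at most one singular point. Such a point is a node, and $f^s$ is unramified there.

\textbf{Step 3} (ghosts of positive genus). Suppose that there is one. Then all $h_j\le g-1$. By Lemma~\ref{Lm:Ghost} and Step~2, there is an attaching point $a\in Y_j$ at which $d\nu$ vanishes throughout $S$.

Choose a local parameter at $a$ and affine coordinates near $\nu(a)$. For a covector $\al$ with $\al(\nu''(a))=0$, the functional
$$v\mapsto\al(v'(a))$$
is well defined on $N/\mathfrak m_a^2N$. Differentiating $\nu'(a)=0$ along $S$ shows that it vanishes on $V$. Such $\al$ form a space of dimension at least two. So some nonzero $\al$ gives a functional that vanishes on all of $H^0(N)$.

By duality, there is a nonzero $\phi$ on $Y_j$ with $\lr{\phi,V}\subset H^0(\om_{Y_j}(2a))$. Then~(\ref{Eqn:Key}) gives $h_j+1\ge2e_j-1$. However, $\nu|_{Y_j}$ factors through the curve obtained by making a cusp at $a$. That curve has arithmetic genus $h_j+1\le g$, which contradicts Lemma~\ref{Lm:Twelve}.

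\textbf{Step 4} (conclusion). A rational ghost with one attaching point carries two marked points with the same image, which is excluded.

A rational ghost with two attaching points carries a marked point that lies over the node of $C^s$. In this case $R\neq0$, so $\dim V=4d-1$. A vector in the kernel of $T_fS\to V$ moves each of the $n$ points along its branch, and so it fixes the point at the node. The rank of $d(\ev|_S)$ is then at most
$$(4d-1)+(2d-1)=6d-2,$$
a contradiction. Hence $C=C^s$.

Finally, the dual of the obstruction space of $f$ consists of sections of $\om_C\otimes f^*\Omega_{\P^3}$ that are killed by $df$. It vanishes by $(*)$. Thus $f$ is good.
\end{proof}

\begin{rmk}\label{Rmk:Embedded}
If $\ev(S)$ is dense and $C$ is smooth, then $f$ is an embedding. Indeed, in this case~(\ref{Eqn:Corank}) is surjective, $V=H^0(N)$, and~(\ref{Eqn:Key}) holds without the $-1$. As in Steps~2 and~3, a double point or a critical point would give
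$$2d\le g+1\le\min\big\{13,\tbinom{d-1}2\big\},$$
which is impossible.
\end{rmk}

\subsection{The canonical bundle}\label{Subsec:Canonical}

Remove from $P$ the image of the maps that are not good. Over the complement, $\Msm$ is a smooth algebraic space of relative dimension $6d$. We keep only the components that dominate $P$.

If $g=1$, there is one component in each characteristic, and it is generically \'etale over $P$. This follows from~\cite{LV}: in every characteristic, $H^0(N_C(-\Si))=0$ for a general elliptic space curve $C$ of degree $d\ge4$ and a general divisor $\Si$ of degree $2d$ on it.

In a dominating component, the positive-dimensional fibers of $\ev$ sweep out a proper closed subset. Its image therefore has codimension at least two. After removing these images as well, we obtain an $S_n$-equivariant morphism
$$
q:M\lra U
$$
of smooth schemes. It is finite, hence flat. The complement of $U$ has codimension at least two in every fiber of $P$.

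Let $U'\subset U$ be the open set over which the whole fiber of $\Msm$ is \'etale and consists of embeddings of smooth curves. It is dense in every fiber, by the preceding discussion and Remark~\ref{Rmk:Embedded}. A configuration is called \textsf{general} if it lies in $U'$ once its geometric points are ordered.

The formulas of \S\ref{Subsec:Lines} define line bundles $\la$, $\Psi$, and $\Theta_0$ on all of $M$. Let $\om_q=\om_M\otimes q^*\om_U^{-1}$, and let $J\in H^0(\om_q)$ be the Jacobian of $q$.

Over $U'$, the differential of $q$ is the identity on $\bigoplus_iT_{p_i}C$, where the $p_i$ are the marked points. On the quotients it induces $\rho$. Thus $J=\det\rho$, and~(\ref{Eqn:Theta}) is an equivariant isomorphism
\begin{equation}\label{Eqn:Interior}
\om_q\cong\Theta_0^2\otimes\Psi\qquad\text{over }U'.
\end{equation}
Let $\sigma:M\to\ov\cM_{g,n}$ be the forgetful morphism. Let $\delta$ be the boundary divisor of $\ov\cM_{g,n}$, and put $\Theta=\Theta_0(-\sigma^*\delta)$.

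\begin{prp}\label{Prp:Canonical}
The isomorphism~(\ref{Eqn:Interior}) extends to an isomorphism $\om_q\cong\Theta^2\otimes\Psi$ on $M$. If $g=1$, the restriction map $\la^{n}\to\Psi$ vanishes along twice an $S_n$-invariant Cartier divisor.
\end{prp}

\begin{proof}
Let $(\pi,f)$ be the universal map. Since good maps are unobstructed,
$$
\om_q\cong q^*\om_U^{-1}\otimes\big(\det R\pi_*f^*T_{\P^3}\big)^{-1}\otimes\sigma^*\om_{\ov\cM_{g,n}}.
$$
On all of $M$, the Euler sequence identifies the first two factors with $\Nm(L|_\Si)^4$ and $(\det R\pi_*L)^{-4}\otimes\la$. On $\cM_{g,n}$, the isomorphism~(\ref{Eqn:Mumford}) gives
\begin{equation}\label{Eqn:Mgn}
\om_{\cM_{g,n}}\cong\det R\pi_*\big(T_\pi(-\Si)\big)\cong\la^{13}\otimes\Psi.
\end{equation}
Up to sign,~(\ref{Eqn:Interior}) is the product of these three identifications. Indeed, both are computed from the filtration $T_C(-\Si)\subset T_C\subset f^*T_{\P^3}$.

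The divisor of~(\ref{Eqn:Mgn}) on $\ov\cM_{g,n}$ is supported on the boundary, and can be computed over $\C$. The canonical class of this stack is $13\la+\Psi-2\delta$; see~\cite[Ch.~XIII, \S7]{ACG}. For $g\ge1$, the classes of the boundary divisors are linearly independent~\cite{AC}. Hence~(\ref{Eqn:Mgn}) extends to an isomorphism
$$\om_{\ov\cM_{g,n}}\cong\la^{13}\otimes\Psi(-2\delta).$$
This proves the first statement.

Now let $g=1$, and let $\delta_I$ be the divisor of curves with a rational tail marked by $I$. The restriction of $\la$ to the cotangent line at $p_i$ vanishes simply along the $\delta_I$ with $i\in I$, and nowhere else. So $\la^n\to\Psi$ has divisor
$$\sum_I|I|\,\sigma^*\delta_I.$$
Every subcurve of the domain of a good map carries an even number of marked points. Hence $\sigma^*\delta_I=0$ whenever $|I|$ is odd.
\end{proof}

\subsection{Invariance}\label{Subsec:Invariance}

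We use two standard facts about Witt rings in characteristic not $2$; see~\cite[Chs.~VI and~IX]{Lam}.
\begin{enumerate}
\item[(W1)] A class in $W(k(\mathbb A^m))$ that comes from the local ring at every point of codimension one comes from a unique class in $W(k)$. This follows by induction from Milnor's exact sequence for $W(k(t))$.
\item[(W2)] If a nondegenerate form over a regular local ring is hyperbolic over the fraction field, then it is hyperbolic over the residue field. This follows by taking successive residues along a regular system of parameters.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Higher}]
If $g=1$, put $\varphi=\lr1$. Twisting by the $S_n$-torsor of $A$ gives a finite flat morphism
$$q_A:M_A\lra U_A\subset P_A,$$
to which Proposition~\ref{Prp:Canonical} descends. Let $K=k(P_A)$, and let $E/K$ be the generic fiber of $q_A$. It is an \'etale algebra. By Lemma~\ref{Lm:Choices} and the projection formula, the class
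$$
w=\varphi\cdot\Tr_{E/K}\lr\mu\in W(K)
$$
does not depend on the choices in Definition~\ref{Dfn:Weight}.

Let $u$ be any point of $U_A$. The ring $B=(q_{A*}\cO)_u$ is semilocal, so line bundles over $B$ and over $B\otimes A$ are trivial. Choose a generator $\theta$ of $\Theta$ over $B$.
\begin{itemize}
\item If $g\ge2$, choose a generator $\eta$ of $\om_\pi|_\Si$, and put $\tau=\theta^2\otimes\Nm(\eta)$.
\item If $g=1$, choose a generator $\eta$ of $\la$ and an equation $h$ of the Cartier divisor in Proposition~\ref{Prp:Canonical}. Put $\tau=(\theta/h)^2\otimes\Nm(\eta)$.
\end{itemize}
In both cases $\tau$ generates
$$\om_q\cong\mathrm{Hom}_{\cO_u}(B,\cO_u).$$
So $b(x,y)=\tau(xy)$ is a nondegenerate form over $\cO_u$.

Under this duality the Jacobian corresponds to the trace. Over $K$ we have $J=\mu\tau$, with $\mu$ as in Definition~\ref{Dfn:Weight}. Therefore
$$
b_K(x,y)=\Tr_{E/K}(\mu^{-1}xy),\qquad\text{and so}\qquad\varphi\cdot b_K=w.
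$$

Thus $w$ comes from $\cO_u$ for every $u\in U_A$. The set $U_A$ contains all the points of codimension one of $P_A$, and $P_A$ contains an affine space as a dense open subset. By (W1), $w$ comes from a unique $w_0\in W(k)$.

Now let $u\in U_A(k)$ be a general configuration $\Si$. By (W2), the fiber of $\varphi\cdot b$ at $u$ has class $w_0$. Since $q_A$ is \'etale over $u$, the fiber of $b$ is
$$\sum_C\Tr_{k(C)/k}\lr{\mu(C,\Si)}.$$
This proves both theorems in $W(k)$. The rank of the sum is $\deg q$, so Theorem~\ref{Thm:Main} also holds in the Grothendieck--Witt ring.
\end{proof}

The class $w_0$ commutes with extension of $k$. It defines the invariant even when $k$ is too small to contain a general configuration.

\begin{crl}\label{Crl:Vanishing}
If $d\equiv g\pmod2$, the invariants vanish in $W(k)$.
\end{crl}

\begin{proof}
Apply $\mathrm{diag}(t,1,1,1)$ to a general configuration over $k(t)$. Lemma~\ref{Lm:GL} gives $\lr tw_0=w_0$. Taking the second residue at $t=0$ gives $w_0=0$.
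\end{proof}

\begin{crl}\label{Crl:Finite}
Let $k$ be finite and $g=1$. The parity of the number of closed points $C$ whose weight is a square in $k(C)$ is the same for all general configurations of type $A$.
\end{crl}

\begin{proof}
Let $\chi_C=1$ if the weight of $C$ is a square, and $\chi_C=-1$ otherwise. The determinant of $\Tr_{k(C)/k}\lr\mu$ has quadratic character $(-1)^{[k(C):k]-1}\chi_C$. So the determinant of $N_{1,d}(A)$ has character $(-1)^{\deg q}\prod_C(-\chi_C)$.
\end{proof}

\subsection{Elliptic quartics}\label{Subsec:Example}

Let $g=1$ and $d=4$. Eight general points lie on a unique pencil of quadrics, so $q$ is an isomorphism.

By Proposition~\ref{Prp:Canonical}, $J$ trivializes the square of a line bundle on $U\subset(\P^3_\Z)^8$. The group $\mathrm{Pic}\,U=\Z^8$ has no torsion, and the only units on $U$ are $\pm1$. Hence there is a sign $\epsilon$ such that $\mu=\epsilon$ for every general configuration of eight rational points, over any field.

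Now let $A$ be arbitrary, and let $C$ be the quartic through $\Si$. A basis of the pencil gives $N_C\cong L^2\oplus L^2$, and thereby a differential $\eta$ on $C$. In this splitting, $\rho$ is the direct sum of two copies of
$$H^0(L^2)\lra H^0(L^2|_\Si).$$
So the square class of $\mu(C,\Si)$ depends only on $C$. It can be computed with the generic ordered divisor over $k(C^8)$, a field in which $k$ is algebraically closed. Therefore
$$
N_{1,4}(A)=\lr\epsilon\qquad\text{for all }A.
$$

\section{Comparison with the real counts}\label{Sec:Real}

Over $\R$, a pair of conjugate curves contributes a hyperbolic plane. So the signature of $N_{1,d}(\C^s\times\R^{2d-2s})$ is
$$
W_d(s)=\sum_{C\text{ real}}\mathrm{sign}\,\mu(C,\Si),\qquad0\le s\le d.
$$
Its absolute value is a lower bound for the number of real elliptic curves through any general configuration of this type. We show that these integers control the invariant over every field. The argument is modeled on that of Brugall\'e, Rau, and Wickelgren~\cite{BRW} for rational curves on surfaces.

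\begin{lmm}\label{Lm:Specialization}
Let $R$ be a discrete valuation ring with fraction field $F$ and residue field $\kappa$ of characteristic not $2$. Let $A$ be an \'etale $R$-algebra, finite of degree $2d$. Then the second residue of $N_{1,d}(A_F)$ vanishes, and its first residue is $N_{1,d}(A_\kappa)$.
\end{lmm}

\begin{proof}
The morphism $q$ is defined over $\Z$, so we may twist it over $R$. Let $u$ be the generic point of the special fiber of $U_A$. The construction in \S\ref{Subsec:Invariance} gives a nondegenerate form over the discrete valuation ring $\cO_u$. Its two fibers represent $N_{1,d}(A_F)$ and $N_{1,d}(A_\kappa)$, after purely transcendental extensions of $F$ and $\kappa$. Such extensions induce injections of Witt rings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Crl:Main}]
We use two results of Serre~\cite[\S\S27, 29]{GMS}, for a field $k_0$ of characteristic not $2$.
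\begin{itemize}
\item The $W$-valued invariants of \'etale algebras of degree $2d$ over extensions of $k_0$ form a free $W(k_0)$-module with basis $\Lambda^iq_A$, $0\le i\le d$.
\item An invariant is determined by its value on the generic algebra.
\end{itemize}
In characteristic zero we therefore have $N_{1,d}(A)=\sum c_i\Lambda^iq_A$ with $c_i\in W(\Q)$.

For an odd prime $p$, apply Lemma~\ref{Lm:Specialization} to
$$
R=\Z[t_1,\dots,t_n]_{(p)},\qquad A=R[T]/(T^n+t_1T^{n-1}+\dots+t_n).
$$
The reduction of $A$ is the generic algebra over $\F_p$. Serre's results over $\F_p$ then show that the second residue of each $c_i$ at $p$ vanishes. They also show that the same formula holds in characteristic $p$, with the $c_i$ replaced by their first residues.

The classes in $W(\Q)$ with no second residue at any odd prime form the group
$$\Z\lr1\oplus(\Z/2)\big(\lr2-\lr1\big).$$
This gives the formula in the corollary.

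For $A=\C^s\times\R^{2d-2s}$, the signature of $\Lambda^iq_A$ is the coefficient of $x^i$ in $(1+x)^{2d-s}(1-x)^s$. This coefficient is a polynomial of degree exactly $i$ in $s$. Hence $W_d(0),\dots,W_d(d)$ determine $a_0,\dots,a_d$.

The last assertions are Corollary~\ref{Crl:Vanishing} and \S\ref{Subsec:Example}.
\end{proof}

\begin{rmk}
We expect our real counts to agree, up to an overall sign, with the enumerative invariants of~\cite{GZ,NZ}. We have not compared the orientations.

Above genus twelve, Lemma~\ref{Lm:Twelve} fails, and for large genus the difficulty is real. A complete intersection of two surfaces of degree $r$ passes through $\binom{r+3}3-2$ general points, which exceeds twice its degree when $r$ is large. An extension of Theorem~\ref{Thm:Higher} to all genera would have to account for stable maps containing such curves.
\end{rmk}

\end{document}
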